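\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ba}{{\pmb a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\rm ev}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\textbf{The top-degree Chiodo class and Witten's $r$-spin class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lcal$ be the universal $r$-spin structure on curves of genus $g\ge1$, and let $D$ be the rank of $-R\pi_*\Lcal$. The Chern classes of $-R\pi_*\Lcal$ can be nonzero beyond the rank, up to degree $D+2g-1$.

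For every even $r$ and all even twists we compute the direct image of this last Chern class in the Chow ring of $\Mbar_{g,n}$, separately for even and odd spin structures. It is the product of $\lambda_g\lambda_{g-1}$ with an explicit combination of the even and odd parts of Witten's class. The case $r=2$ proves a conjecture of Bud, Politopoulos and Velstra.
\end{abstract}

\section{Introduction}

In~\cite{Ch2} A.~Chiodo computed the Chern character of $R\pi_*\Lcal$ for a universal $r$th root $\Lcal$, extending D.~Mumford's formula~\cite{Mu} for the Hodge bundle. The direct image of $c(-R\pi_*\Lcal)$ on $\Mbar_{g,n}$ is now called the Chiodo class. It enters the formula for the double ramification cycle~\cite{JPPZ} and formulas for Hurwitz numbers~\cite{LPSZ}.

Since $-R\pi_*\Lcal$ is in general not a vector bundle, its Chern classes do not stop at its rank. A theorem of J.~Gu\'er\'e~\cite{Gu} implies that, for an $r$-spin structure, they stop at most $2g-1$ steps later. A.~Giacchetto, R.~Kramer and D.~Lewa\'nski~\cite{GKL} weighted the Chiodo class by the parity of the spin structure and found that for $r=2$ it becomes a double Hodge class.

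A.~Bud, G.~Politopoulos and S.~Velstra~\cite{BPV}, building on~\cite{HPS}, expressed Masur--Veech volumes of minimal strata through the top-degree terms of the two classes for $r=2$. They computed the integrals of these terms against $\psi_1^{g-1}$, and conjectured that the unweighted term is $(-\frac12)^g(2^{2g-1}-1)\lambda_g\lambda_{g-1}$ \cite[Conjecture~0.3]{BPV}.

We prove this conjecture and extend it to every even~$r$ in Theorem~\ref{Thm:main}. For $r>2$ the factor multiplying $\lambda_g\lambda_{g-1}$ has in general positive degree, and it is given by Witten's class.

\subsection{Spin structures and their classes}

We work over $\CC$. Chow rings have rational coefficients, extended to a larger field when necessary. We always assume $2g-2+n>0$.

\subsubsection{Hodge classes}
Let $\EE$ be the Hodge bundle on $\Mbar_{g,n}$, let $\lambda_j=c_j(\EE)$, and put $\Lambda(c)=\sum_j\lambda_jc^j$. Mumford's relation is $\Lambda(c)\Lambda(-c)=1$. It gives $\lambda_g^2=0$ for $g\geq1$. The class $\lambda_g$ restricts to zero on every boundary stratum whose dual graph has a cycle.

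\subsubsection{Moduli spaces}
Fix $r\ge2$ and {\em twists} $\ba=(a_1,\dots,a_n)$, $0\le a_i\le r-1$, such that
$$
D=\frac{(r-2)(g-1)+\sum a_i}{r}
$$
is an integer. Let $\Mbar^r_{g,\ba}$ be the moduli stack of stable curves $(C;x_1,\dots,x_n)$ with stabilizers of order $r$ at the nodes, together with a line bundle $\Lcal$ and an isomorphism
$$
\Lcal^{\otimes r}\simeq\omega_C\bigl(-\textstyle\sum a_ix_i\bigr),
$$
see~\cite{Ch1}. It is smooth, and $p\colon\Mbar^r_{g,\ba}\to\Mbar_{g,n}$ has degree $r^{2g-1}$. If $\pi$ is the universal curve, the class $-R\pi_*\Lcal$ has rank~$D$.

\subsubsection{Parity}
If $r$ and all the $a_i$ are even, then $\theta=\Lcal^{\otimes r/2}(\sum\frac{a_i}2x_i)$ is a square root of~$\omega_C$. The {\em parity} $\sigma=(-1)^{h^0(\theta)}$ is a locally constant function on~$\Mbar^r_{g,\ba}$.

\subsubsection{Witten's class}
For $a_i\le r-2$ let $c_W\in A^D(\Mbar^r_{g,\ba})$ be Witten's top Chern class, constructed by A.~Polishchuk and A.~Vaintrob~\cite{PV}. We fix its sign as in~\cite{Gu}: it equals $c_D(R^1\pi_*\Lcal)$ when $\Lcal$ has no sections on the fibres. For $r=2$ we have $c_W=\sigma$.

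\subsection{The main result}

\begin{defn}
We set
\begin{align*}
C_d(\ba)&=p_*\,c_d(-R\pi_*\Lcal), & W(\ba)&=r^{1-g}p_*\,c_W,\\
C^\sigma_d(\ba)&=p_*\bigl(\sigma\,c_d(-R\pi_*\Lcal)\bigr), & W^\sigma(\ba)&=r^{1-g}p_*(\sigma\,c_W).
\end{align*}
The sum $C=\sum_dC_d$ is the {\em Chiodo class}, and $C^\sigma=\sum_dC_d^\sigma$ is the {\em signed Chiodo class}.
\end{defn}

\begin{thm}\label{Thm:main}
Let $r$ be even, $g\ge1$, and $a_1,\dots,a_n\in\{0,2,\dots,r-2\}$. Then $C_d(\ba)=C_d^\sigma(\ba)=0$ for $d>D+2g-1$, and in the Chow ring of $\Mbar_{g,n}$ we have
$$
C_{D+2g-1}(\ba)=(2^{2g-1}-1)\,X,\qquad
C^\sigma_{D+2g-1}(\ba)=-2^{g-1}X,
$$
where
$$
X=\Bigl(-\frac1r\Bigr)^{g}\lambda_g\lambda_{g-1}\,
\frac{2^gW^\sigma(\ba)-W(\ba)}{2^{2g}-1}.
$$
\end{thm}

The vanishing is a direct consequence of~\cite{Gu}, and for $r=2$ it is also proved in~\cite{BPV}. The new part is the evaluation in degree $D+2g-1$.

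\begin{rem}
For $r=2$ we have $D=0$, $W=1$ and $W^\sigma=2^g$. The theorem becomes
$$
C_{2g-1}=(-1)^g\,\frac{2^{2g-1}-1}{2^g}\,\lambda_g\lambda_{g-1},
\qquad
C^\sigma_{2g-1}=-\frac{2^{g-1}}{2^{2g-1}-1}\,C_{2g-1}.
$$
These are the two forms of \cite[Conjecture~0.3]{BPV}.
\end{rem}

\begin{rem}
Equivalently, the even components of $\Mbar^r_{g,\ba}$ contribute $\frac12(2^{g-1}-1)(2^g+1)X$ to $C_{D+2g-1}$, and the odd ones contribute $\frac12(2^{g-1}+1)(2^g-1)X$. The two coefficients depend only on the genus.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{Sec:overview} states the known results that we need. In Section~\ref{Sec:two} we treat $r=2$, by comparing the Grothendieck--Riemann--Roch formulas for square roots of $\omega$ and of~$\Ocal$. In Section~\ref{Sec:deform} we deform the Chiodo class into a graph sum over the critical points of $x^r/r+\tau x^2/2-\eps\log x$. In Section~\ref{Sec:small} we show that its leading pole in $\eps$ comes from two critical points near the origin, where it is governed by the case $r=2$. In Section~\ref{Sec:witten} we identify the result in terms of Witten's class.

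\section{Graph sums and Chern classes: an overview}\label{Sec:overview}

Nothing in this section is new. We write $\varphi_m$ for the map forgetting the last $m$ markings, and $\varphi=\varphi_1$.

\subsection{Givental's action}\label{Ssec:action}

By a {\em field theory} we mean a cohomological field theory with unit that takes values in Chow rings, over a field $\KK$ of characteristic zero. If $\Omega$ is a field theory with metric $\eta$ and $c\in\KK^*$, then $c^{1-g}\Omega_{g,n}$ is a field theory with metric~$c\eta$. A finite set $S$ with nonzero scalars $(\Delta_\alpha)_{\alpha\in S}$ defines a field theory on $\KK^S$:
\begin{equation}\label{Eq:tqft}
\Phi_{g,n}(v_1,\dots,v_n)=\sum_{\alpha\in S}\Delta_\alpha^{g-1}\prod_iv_i(\alpha),
\qquad
\eta(v,v')=\sum_{\alpha\in S}\frac{v(\alpha)v'(\alpha)}{\Delta_\alpha}.
\end{equation}
We denote the standard basis of $\KK^S$ by $(1_\alpha)$.

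Let $(V,\eta,\one)$ and $(V',\eta',\one')$ be spaces of the same dimension, each with a metric and a distinguished vector. A linear map $A(z)\colon V'\to V[[z]]$ is {\em admissible} if
$$
\eta\bigl(A(z)v,A(-z)v'\bigr)=\eta'(v,v'),\qquad A(0)\one'=\one .
$$
For a field theory $\Omega$ on $(V,\eta,\one)$ we define $(A^*\Omega)_{g,n}(v_1,\dots,v_n)$ as a sum over stable graphs $\Gamma$. The term of $\Gamma$ is $1/|{\rm Aut}\,\Gamma|$ times the direct image, under the gluing map, of the contraction of the following tensors:
\begin{itemize}
\item $A(\psi_i)v_i$ on the $i$th leg;
\item $\bigl(\eta^{-1}-(A(\psi)\otimes A(\psi'))\,\eta'^{-1}\bigr)/(\psi+\psi')$ on each edge;
\item $\sum_m\frac1{m!}(\varphi_m)_*\Omega_{h,\nu+m}\bigl(\,\cdots,T(\psi_{\nu+1}),\dots,T(\psi_{\nu+m})\bigr)$ at a vertex of genus $h$ and valence $\nu$, where $T(z)=z(\one-A(z)\one')$.
\end{itemize}
Once $V'$ is identified with $V$ by $A(0)$, this is the unit-preserving action of the $R$-matrix $A^{-1}$. Thus $A^*\Omega$ is a field theory and
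\begin{equation}\label{Eq:compose}
(A_1A_2)^*\Omega=A_2^*A_1^*\Omega,
\end{equation}
see~\cite{Gi1} and~\cite[\S2]{PPZ}. The proofs in~\cite{PPZ} are formal manipulations of graph sums and are valid in Chow rings. By definition, $A^*$ is compatible with direct sums and with the rescaling by $c^{1-g}$. Replacing $A(z)$ by $A(cz)$ multiplies the part of degree $d$ of $A^*\Phi$ by~$c^d$.

\subsection{Chiodo's formula}

Let $B_d(x)$ denote the Bernoulli polynomials, and put
$$
G_x(z)=\exp\sum_{d\ge1}(-1)^{d-1}\frac{B_{d+1}(x)}{d(d+1)}z^d .
$$
This is the series in Stirling's expansion $\Gamma(N+x)\sim\sqrt{2\pi}\,N^{N+x-1/2}e^{-N}G_x(1/N)$. The reflection and duplication formulas for Bernoulli polynomials give
\begin{equation}\label{Eq:G}
G_0=G_1,\qquad G_x(z)G_{1-x}(-z)=1,\qquad G_0(z)G_{1/2}(z)=G_0(z/2).
\end{equation}
Mumford's formula says that for every field theory $\Omega$
\begin{equation}\label{Eq:Hodge}
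\bigl(G_0(cz)\,{\rm Id}\bigr)^*\Omega=\Lambda(-c)\,\Omega,
\end{equation}
see~\cite{FP,Gi1}.

For $s\in\{0,1\}$ consider the space with basis $e_0,\dots,e_{r-1}$, with unit $e_0$, in which $e_a$ is dual to $e_b$ for $a+b\equiv-2s\bmod r$. Let $\Psi^s_{g,n}(e_{a_1},\dots,e_{a_n})$ be $r^g$ if $\sum a_i\equiv s(2g-2)\bmod r$, and $0$ otherwise. Let $G^s$ be the diagonal operator $e_a\mapsto G_{(a+s)/r}(z)e_a$. We abbreviate $(e_{a_1},\dots,e_{a_n})$ to~$e_\ba$.

\begin{pro}[\cite{Ch2,JPPZ,GKL}]\label{pro:Chiodo}
{\rm(i)} If $\Lcal$ is the universal $r$th root of $\omega^{\otimes s}(-\sum a_ix_i)$, then
$$
r^{1-g}p_*\,c(-R\pi_*\Lcal)=\bigl((G^s)^*\Psi^s\bigr)_{g,n}(e_\ba).
$$
{\rm(ii)} Let $r$ be even. On the span of $e_0,e_2,\dots,e_{r-2}$ let $G^\ev$ be the restriction of $G^1$ and let $\Psi^\ev_{g,n}=2^{-g}\Psi^1_{g,n}$. Then, for even twists,
$$
r^{1-g}C^\sigma(\ba)=\bigl((G^\ev)^*\Psi^\ev\bigr)_{g,n}(e_\ba).
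$$
\end{pro}

The translation of Chiodo's formula into a diagonal operator in Givental's formalism is due to A.~Chiodo and D.~Zvonkine~\cite{CZ}. The graph sum (i) is \cite[Corollary~4]{JPPZ}, and (ii) is in \cite[\S9]{GKL}. To pass from (i) to (ii), one multiplies the term of each graph with twists on its half-edges by the average of $\sigma$ over the corresponding spin structures. This average is $\prod_v2^{-g_v}$ if all twists are even and $0$ otherwise. Both formulas therefore hold in the Chow ring.

Suppose that $r$ and the $a_i$ are even. On a tree, the congruences at the vertices force all twists to be even. Since $\lambda_g$ kills the other graphs, we obtain
\begin{equation}\label{Eq:trees}
\lambda_g\,C(\ba)=2^g\lambda_g\,C^\sigma(\ba).
\end{equation}

\subsection{Gu\'er\'e's formula}

Assume $a_i\le r-2$, and let $P_d$ be the part of degree $d$ of
$$
P=\Lambda(1/r)\,c(-R\pi_*\Lcal)\in A^*(\Mbar^r_{g,\ba}).
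$$

\begin{pro}[\cite{Gu}]\label{pro:Guere}
We have $P_d=0$ for $d>D+g$, and $P_{D+g}=r^{-g}\lambda_gc_W$.
\end{pro}

\begin{proof}
Let $\mathfrak c_t$ be the multiplicative class whose value on a line bundle with first Chern class $x$ is $(1-te^{-x})\,x/(1-e^{-x})$. For the polynomial $x^r$, \cite[Theorem~0.1]{Gu} states that in the Chow ring
$$
\lim_{t\to1}\ \mathfrak c_t(-R\pi_*\Lcal)\,\mathfrak c_{t^{-r}}(\EE^\vee)=(-1)^g\lambda_gc_W .
$$
Put $t=e^{-\eps}$. The value of $\mathfrak c_t$ on a line bundle is then $\eps+x$ times a power series in $\eps$ and $x$ that equals $1$ at $\eps=0$. Up to a factor $1+O(\eps)$, the expression under the limit is therefore $(-r)^g\sum_d\eps^{D+g-d}P_d$.
\end{proof}

Let $g\geq1$. From $c(-R\pi_*\Lcal)=\Lambda(-1/r)P$ and $\lambda_g^2=0$ we get
\begin{align}
c_d(-R\pi_*\Lcal)&=0\qquad\text{for }d>D+2g-1,\label{Eq:vanish}\\
c_{D+2g-1}(-R\pi_*\Lcal)&=\Bigl(-\frac1r\Bigr)^g\lambda_g\bigl(P_{D+g-1}-r^{1-g}\lambda_{g-1}c_W\bigr).\label{Eq:top}
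\end{align}
Proposition~\ref{pro:Guere} does not evaluate $P_{D+g-1}$, so~\eqref{Eq:top} does not yet determine the top-degree class.

\section{Square roots}\label{Sec:two}
\setcounter{subsection}{1}\setcounter{equation}{0}

In this section $r=2$, so that $a_i\in\{0,1\}$ and $D=\frac12\sum a_i$. We allow genus $0$ and twists equal to~$1$, because both occur in Section~\ref{Sec:small}.

\begin{pro}\label{pro:two}
{\rm(i)} If $g=D=0$, then $C=C^\sigma=\frac12$. In all other cases $C_d(\ba)=0$ for $d>D+2g-1$.

{\rm(ii)} If $g\ge1$ and all twists vanish, then $C_d^\sigma=0$ for $d>2g-1$, and
$$
C_{2g-1}=(2^{2g-1}-1)\Bigl(-\frac12\Bigr)^g\lambda_g\lambda_{g-1},
\qquad
C^\sigma_{2g-1}=-2^{g-1}\Bigl(-\frac12\Bigr)^g\lambda_g\lambda_{g-1}.
$$
\end{pro}

\begin{proof}
Let $\Ncal$ be the universal square root of $\Ocal(-\sum a_ix_i)$, and let $q$ be the map from its moduli stack to $\Mbar_{g,n}$. The square of a nonzero section of $\Ncal$ on a fibre is a nonzero constant function. So such a section exists only if all $a_i$ vanish and $\Ncal$ is trivial on that fibre. Trivial roots form an open and closed substack, of degree $\frac12$ over~$\Mbar_{g,n}$. Hence $\FF=(R^1\pi_*\Ncal)^\vee$ is a vector bundle and $c(\FF)=c\bigl((-R\pi_*\Ncal)^\vee\bigr)$. On the substack of trivial roots $c(\FF)=\Lambda(1)$. Everywhere else $\FF$ has rank $g-1+D$.

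For $r=2$ the theories $\Psi^0$ and $\Psi^1$ coincide. By~\eqref{Eq:G},
$$
G^1(z)={\rm diag}\bigl[G_{1/2}(z),G_1(z)\bigr]
=G_0(z/2)\,{\rm diag}\bigl[G_0(-z),G_{1/2}(-z)\bigr]=G_0(z/2)\,G^0(-z).
$$
Proposition~\ref{pro:Chiodo}, \eqref{Eq:compose} and~\eqref{Eq:Hodge} now give
\begin{equation}\label{Eq:dup}
C(\ba)=\Lambda(-\tfrac12)\;q_*c(\FF).
\end{equation}
The claims about $C$ in (i) follow from the rank of $\FF$ and, on the trivial roots, from $\lambda_g^2=0$.

Let all twists vanish. The operator $G^\ev$ is the scalar $G_0(z/2)G_0(-z)$, so
$$
C^\sigma=2^{g-1}\Lambda(-\tfrac12)\Lambda(1),
$$
as found in~\cite{GKL}. This proves all the claims about $C^\sigma$. Together with \eqref{Eq:trees} and~\eqref{Eq:dup} it also gives $\lambda_g\,q_*c(\FF)=2^{2g-1}\lambda_g\Lambda(1)$. Only trivial roots contribute to $q_*c_g(\FF)$, which thus equals $\frac12\lambda_g$. For $g\geq 1$ the part of degree $2g-1$ of~\eqref{Eq:dup} is therefore
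$$
\Bigl(-\frac12\Bigr)^g\,2^{2g-1}\lambda_g\lambda_{g-1}
+\Bigl(-\frac12\Bigr)^{g-1}\frac12\,\lambda_{g-1}\lambda_g ,
$$
which is the stated value.
\end{proof}

\section{Deforming the Chiodo class}\label{Sec:deform}

In \S\ref{Ssec:forget} we give a criterion for the derivative of a family of graph sums to be a direct image under~$\varphi$. In \S\ref{Ssec:gamma} we write the Chiodo class in terms of formal Gaussian integrals, and in \S\ref{Ssec:family} we deform these integrals.

\subsection{Forgetting a marked point}\label{Ssec:forget}

Fix $(V,\eta,\one)$. Let the scalars $\Delta_\alpha$ in~\eqref{Eq:tqft} and an admissible map $A=(A_\alpha)\colon V\to\KK^S[[z]]$ depend on a parameter~$t$. Write $v(\alpha)=A_\alpha(0)v$, and let $\bullet$ be the product on $V$ obtained from $\KK^S$ through $A(0)$. Put $I_\alpha=\Delta_\alpha^{-1/2}A_\alpha$.

The next statement is standard in Givental--Teleman theory~\cite{Gi1,Te}. We include a proof because we need it in the Chow ring.

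\begin{pro}\label{pro:forget}
Let $w\in V$, and suppose that for all $v\in V$ and $\alpha\in S$
\begin{equation}\label{Eq:ode}
-z\,\partial_tI_\alpha(v)=I_\alpha(w\bullet v)-w(\alpha)I_\alpha(v).
\end{equation}
Then $\partial_t(A^*\Phi)_{g,n}(v_1,\dots,v_n)=\varphi_*(A^*\Phi)_{g,n+1}(v_1,\dots,v_n,w)$. Here the vectors $v$, $v_i$ do not depend on~$t$.
\end{pro}

\begin{proof}
We write $A^*\Phi$ as a sum over graphs with vertices coloured by~$S$. A leg at a vertex of colour $\alpha$ carries $I_\alpha(v_i)(\psi_i)$. An edge carries an entry of $E(\psi,\psi')$, where
$$
E(z,z')=\frac{1-I(z)I(z')^{\sf T}}{z+z'}
$$
and $I$ is written as a matrix in an orthonormal basis of~$V$. By the usual formula for direct images of $\psi$-classes, a vertex of colour $\alpha$, genus $h$ and valence $\nu$ carries
$$
\exp\Bigl(-\sum_{d\ge0}\gamma_{\alpha,d}\,\kappa_d\Bigr),
\qquad\text{where }\ \sum_{d\ge0}\gamma_{\alpha,d}z^d=\log I_\alpha(\one),\quad\kappa_0=2h-2+\nu .
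$$
At the given value of $t$ choose the basis so that $I(0)=1$, and let $M={\rm diag}[w(\alpha)]$. At this value \eqref{Eq:ode} reads $z\partial_tI=MI-IM$.

Consider a graph with the extra leg $w$. Suppose first that its vertex remains stable when this leg is removed. Since $\kappa_d=\varphi^*\kappa_d+\psi_{n+1}^d$, the vertex and the extra leg together give the pullback of the vertex factor times $Q(\psi_{n+1})$, where
$$
Q(z)=\frac{I_\alpha(w)}{I_\alpha(\one)}=w(\alpha)-\sum_{d\ge0}(\partial_t\gamma_{\alpha,d})z^{d+1}
$$
by~\eqref{Eq:ode}. Under $\varphi_*$ the nonconstant part of $Q$ multiplies the vertex factor by $-\sum(\partial_t\gamma_{\alpha,d})\kappa_d$, which produces its derivative. By the string equation, the constant part replaces, on one half-edge at a time, a series $F(\psi)$ by $w(\alpha)(F(\psi)-F(0))/\psi$.

Otherwise the extra leg lies on a trivalent vertex of genus $0$, inserted into a leg or an edge of a stable graph with $n$ legs. This vertex contributes the matrix~$M$.

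The terms attached to a given leg add up to
$$
M\,\frac{I(z)-1}{z}+E(z,0)M=\frac{MI-IM}{z}=\partial_tI .
$$
Those attached to a given edge add up to
$$
M\,\frac{E(z,z')-E(0,z')}{z}+\frac{E(z,z')-E(z,0)}{z'}\,M+E(z,0)\,M\,E(0,z').
$$
With $Y=I(z)$ and $Z=I(z')^{\sf T}$, both this sum and $\partial_tE$ equal
$$
\frac{YMZ}{zz'}-\frac{MYZ}{z(z+z')}-\frac{YZM}{z'(z+z')}.
$$
The Leibniz rule completes the proof.
\end{proof}

\subsection{The Gamma integral}\label{Ssec:gamma}

For a nondegenerate critical point $\alpha$ of a function $f$ we use the formal Gaussian integral
$$
\langle\phi\rangle_\alpha=\sqrt{\frac{f''(\alpha)}{2\pi z}}\int\phi(x)\,e^{-(f(x)-f(\alpha))/z}dx=\phi(\alpha)+O(z).
$$
It is a power series in $z$, defined by expanding the integrand around its Gaussian part at~$\alpha$. Each coefficient is a polynomial in $1/f''(\alpha)$ and in finitely many derivatives of $f$ and $\phi$ at~$\alpha$. Integration by parts, change of variable and differentiation with respect to a parameter follow the usual rules.

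From now on $r$ is even and $\eps$ is a variable. Let $V$ have basis $e_0,\dots,e_{r-1}$, unit $e_0$, and the metric given by
\begin{equation}\label{Eq:metric}
\eta^{-1}=\sum_{a=0}^{r-2}e_a\otimes e_{r-2-a}+\eps^{-1}e_{r-1}\otimes e_{r-1}.
\end{equation}
Let $\iota$ be the involution $e_a\mapsto(-1)^ae_a$. We call its fixed vectors {\em even}. Define
\begin{equation}\label{Eq:Omega}
\Omega_{g,n}(e_\ba)=r^{1-g}\sum_dr^d\eps^{D-d}C_d(\ba),
\end{equation}
with value $0$ if $D$ is not an integer. On even vectors define $\Omega^\sigma$ in the same way from~$C^\sigma$.

Take $f=x^r/r-\eps\log x$. This is the function underlying the description of Chiodo classes by topological recursion in~\cite{LPSZ}. Identify $e_a$ with $x^a$. Let $S$ be the set of critical points of $f$, and put
\begin{equation}\label{Eq:data}
\Delta_\alpha=f''(\alpha),\qquad A_\alpha(v)=\langle v\rangle_\alpha .
\end{equation}
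The involution $\iota$ acts on $\KK^S$ by $1_\alpha\mapsto1_{-\alpha}$, and $A$ commutes with it. Let $A^\ev$ be the restriction of $A$ to even vectors. Let $\Phi^\ev$ be the theory~\eqref{Eq:tqft} on the set of pairs $\{\pm\alpha\}$ with the scalars $f''(\alpha)/2$. Its metric is the restriction of the metric of~$\Phi$.

\begin{pro}\label{pro:gamma}
The map $A$ is admissible, $A^*\Phi=\Omega$, and $(A^\ev)^*\Phi^\ev=\Omega^\sigma$.
\end{pro}

\begin{proof}
The critical points satisfy $\alpha^r=\eps$ and $f''(\alpha)=r\alpha^{r-2}$. Hence $\Phi_{g,n}(x^{a_1},\dots,x^{a_n})=\eps^D\Psi^1_{g,n}(e_\ba)$, and likewise $\Phi^\ev=\eps^D\Psi^\ev$. For $\eps,z>0$ and $N=\eps/(rz)$ we have
$$
\int_0^\infty x^ae^{-f/z}dx=\frac1r\,(rz)^{N+\frac{a+1}r}\,\Gamma\Bigl(N+\frac{a+1}r\Bigr).
$$
Stirling's expansion gives $\langle x^a\rangle_\alpha=\alpha^aG_{(a+1)/r}(rz/\eps)$ at the positive critical point. Multiplying $x$ by $r$th roots of unity gives the same formula at the others. The claim is thus Proposition~\ref{pro:Chiodo}, with $z$ multiplied by $r/\eps$, the vector $e_a$ by $\eps^{a/r}$, and the genus-$g$ part by $\eps^{(r-2)(g-1)/r}$.
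\end{proof}

\subsection{A one-parameter family}\label{Ssec:family}

Let $r\ge4$. We now take
$$
f=\frac{x^r}r+\frac{\tau x^2}2-\eps\log x,
$$
whose critical points are the roots of $x^r+\tau x^2-\eps$. We identify $V$ with the polynomials of degree less than $r$ by
$$
e_a=x^a\quad(a\le r-3),\qquad e_{r-2}=x^{r-2}+\frac\tau2,\qquad e_{r-1}=x^{r-1}+\tau x ,
$$
and define $A$, $\Phi$, $A^\ev$, $\Phi^\ev$ by~\eqref{Eq:data} as before. The next proposition describes this family by adding and forgetting marked points. A deformation of that kind was used for the Theta classes in~\cite{CGG}.

\begin{pro}\label{pro:family}
The map $A$ is admissible for the metric~\eqref{Eq:metric}. The classes $A^*\Phi$ are rational functions of $\tau$ and $\eps$, regular where $\eps\neq0$ and the critical points are distinct. Their Taylor expansion at $\tau=0$ is
\begin{equation}\label{Eq:shift}
(A^*\Phi)_{g,n}(e_\ba)=\sum_{m\ge0}\frac{(\tau/2)^m}{m!}\,(\varphi_m)_*\Omega_{g,n+m}(e_\ba,e_2,\dots,e_2).
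\end{equation}
The same holds for $(A^\ev)^*\Phi^\ev$, with $\Omega^\sigma$ in place of~$\Omega$.
\end{pro}

\begin{proof}
Step 1: the metric at $z=0$. Taking the residue at infinity of $x^{j+1}dx/(x^r+\tau x^2-\eps)$, we find for $-1\le j\le2r-4$
$$
\sum_\alpha\frac{\alpha^j}{f''(\alpha)}=\delta_{j,r-2}-\tau\,\delta_{j,2r-4}.
$$
Together with $e_{r-1}(\alpha)=\eps/\alpha$, this gives $\sum_\alpha e_a(\alpha)e_b(\alpha)/f''(\alpha)=\eta(e_a,e_b)$ for all $a,b$. In particular $e_2\bullet$ is self-adjoint for~$\eta$.

Step 2: the differential equation. Write $\phi\equiv\phi'$ if $\langle\phi\rangle_\alpha=\langle\phi'\rangle_\alpha$ for all~$\alpha$. Integration by parts gives $x^{j+r}+\tau x^{j+2}\equiv(\eps+(j+1)z)x^j$. Therefore
$$
x^2e_a-2z\,\partial_\tau e_a\equiv
\begin{cases}
x^{a+2}&\text{if }a\le r-3,\\
\eps-\tau x^2/2&\text{if }a=r-2,\\
\eps x&\text{if }a=r-1.
\end{cases}
$$
The right-hand side lies in $V$ and does not involve $z$. Setting $z=0$ shows that it is $x^2\bullet e_a$. The $\tau$-derivative of the critical value $f(\alpha)$ is $\alpha^2/2$, so differentiation under the integral sign yields
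$$
-2z\,\partial_\tau\bigl(I_\alpha(e_a)\bigr)=I_\alpha(x^2\bullet e_a)-\alpha^2I_\alpha(e_a).
$$
The polynomial $e_2-x^2$ is constant in $x$, so we may replace $x^2$ by $e_2$ and $\alpha^2$ by $e_2(\alpha)$. We obtain~\eqref{Eq:ode} with $w=e_2$ and $t=\tau/2$.

Step 3: admissibility. By Step 2 the form $H(v,v')=\sum_\alpha I_\alpha(v)(z)\,I_\alpha(v')(-z)$ satisfies the linear equation
$$
-z\,\partial_tH(v,v')=H(e_2\bullet v,v')-H(v,e_2\bullet v').
$$
By Step 1 the constant form $\eta$ satisfies it too. By Proposition~\ref{pro:gamma} they agree at $\tau=0$. The equation determines all Taylor coefficients in $\tau$ from the first one, so $H=\eta$.

Step 4: conclusion. The coefficients of the graph sum are polynomials in $\tau$, $\eps^{\pm1}$, $\alpha^{\pm1}$ and $1/f''(\alpha)$, symmetric in the critical points. Hence they are rational functions, regular where stated. Formula~\eqref{Eq:shift} follows by applying Proposition~\ref{pro:forget} repeatedly and then Proposition~\ref{pro:gamma}. Since $e_2$ is even, equation~\eqref{Eq:ode} restricts to even vectors, and the same argument applies to~$A^\ev$.
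\end{proof}

\section{The two small critical points}\label{Sec:small}

Let $r\geq4$. We set $\tau=1$ and work over $\KK=\CC((\eps^{1/2}))$. Two critical points of $f$ have the form $\pm\eps^{1/2}(1+O(\eps))$, and we call them {\em small}. The other $r-2$ are called {\em large}. At a large point both $\alpha$ and $f''(\alpha)=2-r+O(\eps)$ are units of $\CC[[\eps]]$.

In \S\ref{Ssec:factor} we compare $f$ near the small points with the function for $r=2$. The idea of factoring an $R$-matrix into a local model and a regular part is due to A.~Givental~\cite{Gi2}; see also T.~Milanov~\cite{Mi} and F.~Janda~\cite{Ja}, whose local model is the $A_2$ singularity. In \S\ref{Ssec:pole} we find the leading pole in~$\eps$.

\subsection{The factorization}\label{Ssec:factor}

Let $\tilde f=y^2/2-\eps\log y$. We put a tilde on the objects attached to it in \S\ref{Ssec:gamma}, and write $u_0=1$, $u_1=y$ for the basis of~$\tilde V$. Let $S'$ be the set of large points, and let $\Phi'$ and $\Phi'^{\,\ev}$ be the corresponding summands of $\Phi$ and $\Phi^\ev$. The space $U=\tilde V\oplus\KK^{S'}$ has the basis $u_0$, $u_1$, $(1_\alpha)_{\alpha\in S'}$ and carries the involution~$\iota$.

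\begin{pro}\label{pro:factor}
There are $\rho\in1+\eps\CC[[\eps]]$ and an admissible map $B\colon V\to U[[z]]$ commuting with $\iota$ such that
\begin{align*}
A^*\Phi&=B^*\Xi, & \text{where }\ \Xi&=\rho^{2-2g}\tilde\Omega\oplus\Phi',\\
(A^\ev)^*\Phi^\ev&=(B^\ev)^*\Xi^\sigma, & \text{where }\ \Xi^\sigma&=\rho^{2-2g}\tilde\Omega^\sigma\oplus\Phi'^{\,\ev}.
\end{align*}
The matrix entries of $B$ lie in $\CC[[\eps,z]]$. All components of $Be_{r-1}$ other than the one along $u_1$ are divisible by~$\eps$.
\end{pro}

\begin{proof}
We look for a substitution $x=ye^{\ell}$, where $\ell$ is a power series in $\xi=y^2$ and $\eps$ without constant term, such that $f(x)=\tilde f(y)+c(\eps)$. This condition reads
$$
(\xi-\eps)\,\ell-c(\eps)=-\frac\xi2\bigl(e^{2\ell}-1-2\ell\bigr)-\frac{\xi^{r/2}}r\,e^{r\ell}.
$$
As $r\ge4$, the right-hand side starts in total degree at least $2$, and its part of degree $j+1$ involves $\ell$ only up to degree $j-1$. Every form of degree $j+1$ in $\xi,\eps$ can be written uniquely as $(\xi-\eps)\ell_j-c_{j+1}\eps^{j+1}$. So $\ell$ and $c$ exist by induction on~$j$.

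Let $\beta=\pm\eps^{1/2}$ be a critical point of $\tilde f$. The Taylor coefficients of $x(y)$ at $\beta$ converge $\eps$-adically, and $\alpha=x(\beta)$ is a small critical point of~$f$. The series $x'(y)$ is even, so $\rho=x'(\beta)$ lies in $1+\eps\CC[[\eps]]$ and does not depend on the sign of~$\beta$. The change of variable gives
$$
f''(\alpha)=\rho^{-2}\tilde f''(\beta),\qquad
\langle v\rangle_\alpha=\rho^{-1}\bigl\langle v(x(y))\,x'(y)\bigr\rangle_\beta .
$$
Expand $v(x(y))x'(y)$ in powers of~$y$. We may integrate term by term, because each coefficient of $z$ involves only finitely many derivatives at~$\beta$. Then we lower the powers of $y$ using
$$
\langle y^{j+2}\rangle_\beta=(\eps+(j+1)z)\langle y^j\rangle_\beta .
$$
Each use brings a factor in the ideal $(\eps,z)$, so the process converges. We obtain $\langle e_a\rangle_\alpha=\langle B_0e_a\rangle_\beta$, where $B_0e_a$ lies in $\CC[[\eps,z]]\,u_0$ for even $a$ and in $\CC[[\eps,z]]\,u_1$ for odd~$a$.

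Put $Bv=B_0v+\sum_{\alpha\in S'}\langle v\rangle_\alpha1_\alpha$. This map commutes with $\iota$, has entries in $\CC[[\eps,z]]$, and satisfies $A=(\tilde A\oplus{\rm Id})\,B$. When $U$ is given the metric of $\Xi$, both $A$ and $\tilde A\oplus{\rm Id}$ are admissible, and hence so is~$B$. The two identities follow from~\eqref{Eq:compose} and from Proposition~\ref{pro:gamma} for $r=2$.

Finally $e_{r-1}=f'+\eps/x$ and $\langle f'\rangle_\alpha=0$. At a large point we get $\langle e_{r-1}\rangle_\alpha=\eps\langle1/x\rangle_\alpha\in\eps\,\CC[[\eps,z]]$.
\end{proof}

\subsection{The leading pole}\label{Ssec:pole}

\begin{pro}\label{pro:ratio}
Under the hypotheses of Theorem~\ref{Thm:main} there is a class $X$ such that
$$
C_{D+2g-1}(\ba)=(2^{2g-1}-1)X,\qquad C^\sigma_{D+2g-1}(\ba)=-2^{g-1}X .
$$
\end{pro}

\begin{proof}
For $r=2$ this is Proposition~\ref{pro:two}. Let $r\ge4$.

Step 1: extracting the top-degree class. The $m$th term of~\eqref{Eq:shift} is a combination of the classes
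$$
\tau^m\eps^{D+2m/r-d}\,(\varphi_m)_*C_d(\ba,2,\dots,2).
$$
By~\eqref{Eq:vanish} such a class vanishes unless $m\le d\le D+2m/r+2g-1$. Since $r>2$, the series~\eqref{Eq:shift} is finite. It is thus an identity of rational functions, and we may set $\tau=1$.

The contribution of the $m$th term to the coefficient of $\eps^{1-2g}$ has codimension $D+2g-1-m(1-2/r)$. Hence the part of this coefficient of codimension $D+2g-1$ comes from $m=0$ alone, and it equals $r^{D+g}C_{D+2g-1}(\ba)$. The same is true for $C^\sigma$. By Proposition~\ref{pro:factor} it remains to compare the coefficients of $\eps^{1-2g}$ in $(B^*\Xi)_{g,n}(e_\ba)$ and in $((B^\ev)^*\Xi^\sigma)_{g,n}(e_\ba)$.

Step 2: the orders of the factors. Expand $B^*\Xi$ by assigning to each vertex one of the two summands of $\Xi$, and to each half-edge a basis vector of~$U$. We call a vertex small or large according to its summand.

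The leg factors, the series $T$ and the large vertices are regular in~$\eps$. The inverse metric of $\Xi$ is
$$
\rho^{-2}\bigl(u_0\otimes u_0+\eps^{-1}u_1\otimes u_1\bigr)+\sum_{\alpha\in S'}f''(\alpha)\,1_\alpha\otimes1_\alpha .
$$
By~\eqref{Eq:metric} and the last claim of Proposition~\ref{pro:factor}, the edge factor is regular except for its component along $u_1\otimes u_1$, which has at most a simple pole.

Call a small vertex {\em special} if it has positive genus or a half-edge labelled~$u_1$. By \eqref{Eq:Omega} and Proposition~\ref{pro:two}(i), a special vertex of genus $h$ contributes $O(\eps^{1-2h})$. This includes $h=0$, where the contribution is $O(\eps)$. The other small vertices are regular.

Step 3: graphs with cycles. Let $h^1(\Gamma)\ge1$, and let $\Gamma'\subset\Gamma$ consist of the special vertices and the edges labelled $u_1\otimes u_1$. If $\Gamma'$ is empty, there is no pole. Otherwise the order of the pole is at most
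$$
\sum_{v\in\Gamma'}(2g_v-1)+\#\{\text{edges of }\Gamma'\}
\le2\bigl(g-h^1(\Gamma)\bigr)+h^1(\Gamma')-1\le2g-1-h^1(\Gamma).
$$
So $\Gamma$ does not contribute to the coefficient of $\eps^{1-2g}$. The same estimate holds for $(B^\ev)^*\Xi^\sigma$, where $u_1$ does not occur and the vertices are bounded by Proposition~\ref{pro:two}(ii).

Step 4: trees. The edge factor of $B^*\Xi$ is $\iota$-invariant, so it is the sum of a part that is even at both ends and a part that is odd at both ends. The leg factors and $T$ are even, and $\Xi$ is $\iota$-invariant. In a nonzero term every vertex therefore meets an even number of odd half-edges. On a tree this excludes odd edges. Thus a tree carries the same leg factors, edge factors and series $T$ in the two graph sums.

In genus $0$ the theories $\Xi$ and $\Xi^\sigma$ agree on even vectors. In genus $h\ge1$ Proposition~\ref{pro:two}(ii) gives, for any number of markings,
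\begin{align*}
\Xi_h(u_0,\dots,u_0)&=(2^{2h-1}-1)\,(-1)^h\lambda_h\lambda_{h-1}\,\eps^{1-2h}+O(\eps^{2-2h}),\\
\Xi^\sigma_h(u_0,\dots,u_0)&=-2^{h-1}\,(-1)^h\lambda_h\lambda_{h-1}\,\eps^{1-2h}+O(\eps^{2-2h}).
\end{align*}
All other factors are regular. So the order of the pole is at most $\sum(2g_v-1)$, summed over the small vertices of positive genus. It reaches $2g-1$ only if one small vertex has genus $g$ and all other vertices have genus~$0$. The coefficients of $\eps^{1-2g}$ for such a tree are $2^{2g-1}-1$ and $-2^{g-1}$ times one and the same class. Summing over these trees and applying Step~1 proves the proposition.
\end{proof}

\begin{rem}
Let $n=1$, $a_1=2g-2$, and let $r>2g$ be even, so that $D=g-1$. Only the graph with one vertex survives in Step~4. At $\eps=0$ we have $B_0e_{2g-2}=\bigl((2g-3)!!\,z^{g-1}+O(z^g)\bigr)u_0$. Hence
$$
X=(-1)^gr^{1-2g}(2g-3)!!\;\lambda_g\lambda_{g-1}\psi_1^{g-1}.
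$$
This class is nonzero by~\cite{Fa}. So the degree $D+2g-1$ is attained in every genus for $r>2$ as well.
\end{rem}

\section{Witten's class}\label{Sec:witten}
\setcounter{subsection}{1}\setcounter{equation}{0}

Proposition~\ref{pro:ratio} is one linear relation between the two top-degree classes. Gu\'er\'e's formula supplies a second one.

\begin{pro}\label{pro:second}
Under the hypotheses of Theorem~\ref{Thm:main},
$$
2^gC^\sigma_{D+2g-1}(\ba)-C_{D+2g-1}(\ba)
=-\Bigl(-\frac1r\Bigr)^g\lambda_g\lambda_{g-1}\bigl(2^gW^\sigma(\ba)-W(\ba)\bigr).
$$
\end{pro}

\begin{proof}
Multiply~\eqref{Eq:top} by $2^g\sigma-1$ and apply~$p_*$. By~\eqref{Eq:trees},
$$
\lambda_g\,p_*\bigl((2^g\sigma-1)P\bigr)=\Lambda(1/r)\,\lambda_g\,(2^gC^\sigma-C)=0 .
$$
So the term with $P_{D+g-1}$ disappears, and the term with $c_W$ gives the right-hand side.
\end{proof}

By Proposition~\ref{pro:ratio}, the left-hand side in Proposition~\ref{pro:second} equals $-(2^{2g}-1)X$. This gives the value of $X$ stated in Theorem~\ref{Thm:main}. The vanishing in higher degrees is~\eqref{Eq:vanish}, so the theorem is proved.\qed

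\begin{thebibliography}{99}

\bibitem{BPV} A.~Bud, G.~Politopoulos, S.~Velstra, {\em Spin volumes of minimal strata and Chiodo integrals}, arXiv:2608.23334.

\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, {\em Relations on $\Mbar_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

\bibitem{Ch1} A.~Chiodo, {\em Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier 58 (2008).

\bibitem{Ch2} A.~Chiodo, {\em Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem{CZ} A.~Chiodo, D.~Zvonkine, {\em Twisted Gromov--Witten $r$-spin potential and Givental's quantization}, arXiv:0711.0339.

\bibitem{Fa} C.~Faber, {\em A non-vanishing result for the tautological ring of $\mathcal M_g$}, preprint, 1997.

\bibitem{FP} C.~Faber, R.~Pandharipande, {\em Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000).

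\bibitem{GKL} A.~Giacchetto, R.~Kramer, D.~Lewa\'nski, {\em A new spin on Hurwitz theory and ELSV via theta characteristics}, arXiv:2104.05697.

\bibitem{Gi1} A.~Givental, {\em Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{Gi2} A.~Givental, {\em $A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. 3 (2003).

\bibitem{Gu} J.~Gu\'er\'e, {\em Hodge integrals in FJRW theory}, Michigan Math. J. 66 (2017); arXiv:1509.07047.

\bibitem{HPS} D.~Holmes, G.~Politopoulos, A.~Sauvaget, {\em DR cycles and strata of differentials with spin parity}, preprint, 2025.

\bibitem{Ja} F.~Janda, {\em Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. 108 (2018).

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

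\bibitem{LPSZ} D.~Lewa\'nski, A.~Popolitov, S.~Shadrin, D.~Zvonkine, {\em Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. 107 (2017).

\bibitem{Mi} T.~Milanov, {\em Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014).

\bibitem{Mu} D.~Mumford, {\em Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, {\em Algebraic construction of Witten's top Chern class}, Contemp. Math. 276 (2001).

\bibitem{Te} C.~Teleman, {\em The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\end{thebibliography}

\end{document}
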